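\documentclass[pra,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amsfonts,bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Symmetry-breaking growth rates of three leapfrogging vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The breaking of axial symmetry by three leapfrogging quantized vortex rings is studied analytically in the vortex-filament model, in the limit of thin and closely spaced rings.
Every initial arrangement except the equilateral triangle is shown to be linearly unstable, at a rate of the order of the leapfrog frequency.
For rings that start in a line, the growth rate, the unstable band, and the unstable mode are obtained in closed form.
The other arrangements undergo either a long-wave instability or a parametric resonance, according to the value of a single shape parameter.
The rates describe the growth over infinite time, and the leapfrogging is not assumed to be periodic.
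\end{abstract}

\maketitle

\section{Introduction}

A vortex ring in a superfluid is a closed line around which the phase of the order parameter winds by $2\pi$.
Such rings have been detected in liquid helium~\cite{Rayfield} and in atomic Bose-Einstein condensates~\cite{Anderson}.
An isolated circular ring moves along its axis, and a small bend only excites Kelvin waves on it.

Several coaxial rings can pass through one another repeatedly~\cite{Helmholtz}.
This leapfrogging is well understood as long as axial symmetry is imposed.
It has been derived from the Gross-Pitaevskii (GP) equation~\cite{Jerrard}, and periodic leapfrogging has been constructed for the Euler equation~\cite{Garcia}.
Three nearby rings can be treated as a perturbation of three point vortices by Kolmogorov-Arnold-Moser (KAM) theory~\cite{Blackmore}.

Less is known about perturbations that break the symmetry.
They were observed in simulations of vortex bundles~\cite{Wacks}, and a Floquet analysis was made for two rings~\cite{Gubser}.
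Reference~\cite{Ruban} located parametric resonances numerically for two rings and for three rings in a nearly equilateral arrangement, and left chaotic leapfrogging open.
Ikuta, Sugano, and Saito~\cite{Ikuta} found numerically that three equal rings placed at equal intervals along the axis (the ``rectilinear'' arrangement) are far more unstable than three rings whose cores form an equilateral triangle (the ``triangular'' arrangement).
They noted that the aperiodic motion precludes both Bogoliubov and Floquet analyses, and they left the cause of the instability unexplained.
For nearly straight filaments, the model of Klein, Majda, and Damodaran~\cite{KMD} has been analyzed near rigidly rotating configurations such as the pair, the equilateral triangle, and other polygons~\cite{KMD,Kenig,Banica}.

In the present paper, we treat every initial arrangement of three thin, closely spaced rings.
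We show that the instability is not special to the rectilinear arrangement: the triangular arrangement is the only one that escapes it.
For the rectilinear arrangement, we identify the mechanism and derive the growth rate over infinite time.
To our knowledge, neither result was previously available, even for straight filaments.

The paper proceeds as follows.
Section~\ref{s:filament} defines the model and the limit, and states the result.
Section~\ref{s:parallel} solves the limiting stability problem.
Section~\ref{s:long} shows that the solution governs the rings for all time.
Section~\ref{s:conc} contains the conclusions.

\section{Vortex-filament model}
\label{s:filament}

We consider three rings $\bm X_j(\theta)=(r_j\cos\theta,r_j\sin\theta,z_j)$, each with circulation $2\pi$, where $r_j$ and $z_j$ depend on $\theta$ and $t$.
They move with the Biot-Savart velocity, smoothed over a core size $\xi$ as in Refs.~\cite{Gubser,Ruban},
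\begin{equation}
\bm v(\bm r)=\frac12\sum_l\oint\frac{(\bm X_l-\bm r)\times d\bm X_l}{(|\bm X_l-\bm r|^2+\xi^2)^{3/2}}.
\end{equation}
The mean of $r_j^2$ over $j$ and $\theta$ is conserved, and we denote it by $R^2$.
In terms of $a_j=(r_j^2-R^2)/(2R)+iz_j$, the motion is Hamiltonian~\cite{Ruban},
\begin{equation}
i\partial_ta_j=-4\pi\frac{\delta H}{\delta\bar a_j},\qquad
H=\frac1{8\pi R}\sum_{j,l}\iint\frac{\bm X_j'(\theta)\cdot\bm X_l'(\theta')}{D}\,d\theta\,d\theta',
\end{equation}
where $D^2=|\bm X_j(\theta)-\bm X_l(\theta')|^2+\xi^2$ and a bar denotes complex conjugation.

For circular rings, $a_j$ is essentially the position of the $j$th core in a meridional plane.
We characterize the initial arrangement by a size $d$ and a shape parameter $h$,
\begin{equation}
d^2=\frac16\sum_{j<l}|a_j-a_l|^2,\qquad
h=\frac1{8d^6}\prod_{j<l}|a_j-a_l|^2 .
\end{equation}
We have $0<h\le1$, with $h=1$ only for the triangular arrangement.
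The rectilinear arrangement with spacing $d$ has $h=1/2$.
Throughout the paper, we take the limit $\xi\ll d\ll R/\sqrt{\ln(R/\xi)}$, that is,
\begin{equation}\label{limit}
\frac\xi d\to0,\qquad \frac{d^2}{R^2}\ln\frac R\xi\to0 .
\end{equation}

The Hamiltonian of circular rings is
\begin{equation}
H_0=\frac1{2R}\sum_{j,l}\sqrt{r_jr_l}\,Q_{1/2}\!\left(1+\frac{s_{jl}^2}{2r_jr_l}\right),\qquad
s_{jl}^2=(r_j-r_l)^2+(z_j-z_l)^2+\xi^2 .
\end{equation}
The Legendre function has the form $Q_{1/2}(1+x)=f_1(x)\ln x+f_2(x)$, where $f_1$ and $f_2$ are analytic at $x=0$ and $f_1(0)=-1/2$.
Taylor expansion in $a_j/R$ therefore gives
\begin{equation}\label{H0}
H_0=C_1+C_2\sum_j\re a_j-\sum_{j<l}\ln|a_j-a_l|
+O\!\left(\frac dR+\frac{d^2}{R^2}\ln\frac R\xi+\frac{\xi^2}{d^2}\right),
\end{equation}
with constants $C_1$ and $C_2$.
The remainder is analytic in the real and imaginary parts of $a_j/d$.
Its bound holds in a complex neighborhood of any compact set without collisions, and hence also for its derivatives.
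The $C_2$ term only translates the rings along the axis.
We measure $z$ from the mean position of the rings, so that $\sum_ja_j=0$.

We now add the perturbation $\sqrt2\,u_j(t)\cos m\theta$ to $a_j$, and write $k=m/R$.
By rotation and reflection symmetry, different $m$ decouple, and the $\sin m\theta$ component obeys the same equation separately.
This equation is $i\dot u_j=-2\,\partial H_m^{(2)}/\partial\bar u_j$, where $H_m^{(2)}$ is the part of $H$ quadratic in $u$.
We compare $H_m^{(2)}$ with the quadratic part $H_0^{(2)}$ for the symmetric perturbation $a_j\to a_j+u_j$.
With $\phi=\theta-\theta'$,
\begin{equation}
\begin{split}
\bm X_j'\cdot\bm X_l'&=(r_jr_l+r_j'r_l')\cos\phi+(r_j'r_l-r_jr_l')\sin\phi+z_j'z_l',\\
D^2&=s_{jl}^2+4r_jr_l\sin^2(\phi/2).
\end{split}
\end{equation}
We average over $\theta$ at fixed $\phi$.
A product of two displacements at the same point then contributes equally to $H_m^{(2)}$ and $H_0^{(2)}$, whereas a product of displacements at $\theta$ and $\theta'$ acquires a factor $\cos m\phi$.
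The difference thus consists of the terms with primes and of the mixed second variation of $r_jr_l\cos\phi/D$ multiplied by $\cos m\phi-1$.
For $kd\ll1$, this gives
\begin{equation}\label{Hm}
\begin{split}
H_m^{(2)}-H_0^{(2)}={}&\frac1{4R}\sum_{j,l}\re(u_j\bar u_l)\int_{-\pi}^{\pi}
\left[\frac{m^2\cos m\phi}{D}-\frac{R^2(1-\cos m\phi)}{D^3}\right]d\phi\\
&+O\!\left(k^2|u|^2\left[1+\frac dR|\ln k\xi|\right]\right).
\end{split}
\end{equation}

To check the error in Eq.~(\ref{Hm}), we note that $D$ is comparable to $s_{jl}+R|\phi|$, and that the first variation of $D^2$ is $O(\ell|u|)$ with $\ell=s_{jl}+R\phi^2$.
Both $1-\cos m\phi$ and $|m\sin m\phi\sin\phi|$ are at most $m^2\phi^2$.
Every omitted integrand is therefore bounded by a constant times
$m^2\phi^2|u|^2(D^{-1}+R\ell D^{-3}+R^2\ell^2D^{-5})$, whose integral is $O(m^2|u|^2/R)$.
The error proportional to $d/R$ comes from replacing $r_j$ by $R$.

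Splitting the integral in Eq.~(\ref{Hm}) at $|\phi|=1/m$, we find that its two terms give $2m^2/R$ and $-m^2/R$ times $\ln(1/ks_{jl})+O(1)$, to the same accuracy.
Since $s_{jj}=\xi$, this logarithm is $\delta_{jl}\ln(d/\xi)+O(|\ln kd|)$.
We define
\begin{equation}\label{scales}
\Omega=\frac3{2d^2},\qquad m_c=\frac Rd\sqrt{\frac3{\ln(d/\xi)}},
\end{equation}
and consider modes for which $(m/m_c)^2$ tends to a number $\omega>0$.
Every $\omega$ can be reached in this way, because $m_c\to\infty$ in the limit (\ref{limit}).
For these modes, $k^2\ln(d/\xi)/(2\Omega)\to\omega$ and $(kd)^2\ln kd\to0$.
Equations (\ref{H0}) and (\ref{Hm}) then yield
\begin{equation}\label{kmd}
i\dot a_j=\sum_{l\ne j}\frac1{\bar a_j-\bar a_l},\qquad
i\dot u_j=-\omega\Omega u_j-\sum_{l\ne j}\frac{\bar u_j-\bar u_l}{(\bar a_j-\bar a_l)^2},
\end{equation}
with errors $o(\Omega d)$ and $o(\Omega|u|)$, respectively, uniformly on compact sets without collisions.
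Equation (\ref{kmd}) is the parallel-filament model of Ref.~\cite{KMD}, linearized about a motion of three point vortices.
The quantity $\omega\Omega$ is the Kelvin frequency.

Let $M_m(t)$ be the real $6\times6$ matrix that maps $u(0)$ to $u(t)$ for the actual rings, before any limit is taken.
We denote by $\Gamma_m$ either the upper or the lower limit of $t^{-1}\ln\|M_m(t)\|$ as $t\to\infty$.
Our main result is that, in the limit (\ref{limit}) with the shape parameter tending to $h\in(0,1]$ and $(m/m_c)^2\to\omega>0$,
\begin{equation}\label{main}
\Gamma_m/\Omega\to\gamma(h,\omega),
\end{equation}
where $\gamma$ is the largest growth exponent of Eq.~(\ref{kmd}) in units of $\Omega$ and has the following properties.
\begin{enumerate}
\item[(i)] For $h=1$, $\gamma=0$ for all $\omega$.
\item[(ii)] For $h=1/2$, $\gamma=0$ for $\omega\ge1$, and
\begin{equation}\label{rate}
\gamma=\sqrt{(1-\omega)(3+\omega)}\qquad(0<\omega<1).
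\end{equation}
\item[(iii)] For every $h$ in $(1/2,1)$, $\gamma=\sqrt{\lambda\omega}+O(\omega)$ as $\omega\to0$, with $\lambda>0$.
\item[(iv)] For every $h$ in $(0,1/2)$, $\gamma>0$ on an open interval of $\omega$.
\end{enumerate}
The only possible exceptions to Eq.~(\ref{main}) occur for $h=1/2$, at isolated values of $\omega$ in $(1/2,1)$.
There Eq.~(\ref{rate}) remains an upper bound.

\section{Parallel-filament model}
\label{s:parallel}

In this section, we analyze Eq.~(\ref{kmd}), measuring length in units of $\sqrt2d$ and time in units of $1/\Omega$.
The component $\sum_ju_j$ decouples and merely rotates with frequency $\omega$.
For the rest, we use the discrete Fourier coordinates familiar from the point-vortex problem~\cite{Aref},
\begin{equation}
a_j=(b_1\zeta^j-b_2\zeta^{-j})/\sqrt3,\qquad \zeta=e^{2\pi i/3},
\end{equation}
and apply the same unitary transformation to $u$.
The product of the differences $a_j-a_l$ equals $P=b_1^3+b_2^3$ up to a constant phase, and Eq.~(\ref{kmd}) becomes
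\begin{equation}\label{beq}
i\dot b=\bar g,\qquad i\dot u=-\omega u+\bar K\bar u,
\end{equation}
where $g_i=b_i^2/P$ and $K$ is the symmetric matrix with entries $\partial g_i/\partial b_j=2b_i\delta_{ij}/P-3g_ig_j$.
The quantities $|b|^2=1$ and $|P|^2=h$ are conserved, and $g^Tb=1$ and $Kb=-g$.

We introduce the orthonormal moving frame $e_1=b$, $e_2=(-\bar b_2,\bar b_1)^T$, together with
\begin{equation}
p=g^Te_2,\qquad n=|p|^2,\qquad q=e_2^TKe_2 .
\end{equation}
Then $\bar g=e_1+\bar pe_2$, and
\begin{equation}\label{frame}
i\dot e_1=e_1+\bar pe_2,\qquad i\dot e_2=pe_1-e_2,\qquad i\dot p=-p+q\bar p .
\end{equation}
Thus $\sqrt n$ measures how fast the shape of the triangle changes.
Substituting $u=\alpha e_1+\chi e_2$ in Eq.~(\ref{beq}), we obtain
\begin{equation}\label{achi}
i\dot\alpha=-\omega\alpha-2\re(\alpha+p\chi),\qquad
i\dot\chi=(1-\omega)\chi-2\bar p\re\alpha+\bar q\bar\chi .
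\end{equation}

We first consider the rigid rotations, for which $p=0$, $b\propto e^{-it}$, and $q\propto e^{4it}$.
The component $\alpha$ oscillates with frequency $\nu=\sqrt{\omega(\omega+2)}$.
The component $e^{2it}\chi$ obeys an equation with constant coefficients, whose exponents are
\begin{equation}\label{rigid}
\pm\sqrt{|q|^2-(1+\omega)^2}.
\end{equation}
Here $|q|$ is the strain acting on the displacement $e_2$, and $1+\omega$ is the rate at which this displacement turns relative to the strain axes.
For the triangular arrangement ($b_1b_2=0$), $q=0$, which proves (i).
For three equidistant collinear cores ($b_1^3=b_2^3$), $|q|=2$, so that the strain wins when $\omega<1$, and Eq.~(\ref{rigid}) gives Eq.~(\ref{rate}).
The unstable displacement $e_2$ is proportional to $(1,-2,1)$ when the rings are listed in their order along the line.

This calculation does not suffice for the rectilinear arrangement.
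The collinear rotation is also unstable within axial symmetry, so the curvature of the rings can drive them away from it, and they may then pass irregularly from one collinear configuration to another.
We therefore need Eq.~(\ref{achi}) for a changing shape.

For $p\ne0$, we put $\sigma=q\bar p/p$.
Equation (\ref{frame}) gives $i\dot p=(\sigma-1)p$, and hence $\dot n=2n\im\sigma$.
By Eq.~(\ref{achi}), the product $p\chi$ satisfies
\begin{equation}
i\frac d{dt}(p\chi)=-\omega p\chi+2\re(\sigma p\chi)-2n\re\alpha .
\end{equation}
We define real vectors $\bm x$ and $\bm y$ by $\alpha=x_1-iy_1/\omega$ and $p\chi=x_2-iny_2/\omega$.
Separating real and imaginary parts, we arrive at
\begin{equation}\label{xy}
\dot{\bm x}=N\bm y,\qquad \dot{\bm y}=-\omega U\bm x,\qquad
N=\begin{pmatrix}1&0\\0&n\end{pmatrix},\quad
U=\begin{pmatrix}\omega+2&2\\2&w\end{pmatrix},
\end{equation}
where $w=(\omega-2\re\sigma)/n$.
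The coupling between $x_1$ and $x_2$ is constant and positive, which will be essential below.

The coefficient $w$ can be expressed through $n$ alone.
We use the abbreviations
\begin{equation}
c=\frac1{2h},\quad \beta=2c-1,\quad J=\beta(1-c),\quad
Z=|b_1|^2-|b_2|^2,\quad \mu=\frac{b_1^3-b_2^3}{P}.
\end{equation}
From $|b_{1,2}|^2=(1\pm Z)/2$ and $|g|^2=1+n$, we have
\begin{equation}\label{Zmu}
cZ^2=n+1-c,\qquad \re\mu=\frac c2Z(3+Z^2),\qquad 1+|\mu|^2=c(1+3Z^2).
\end{equation}
Since $\bar pe_2=\bar g-b$, we also have
\begin{equation}\label{nsigma}
n\sigma=(\bar g-b)^TK(\bar g-b)=2c(1+Z\bar\mu)-3(1+n)^2+2n+1 .
\end{equation}
The real part of Eq.~(\ref{nsigma}) gives $n\re\sigma=J+(c-2)n-2n^2$, and the imaginary part gives $\dot n=-4cZ\im\mu$.
Eliminating $Z$ and $\mu$ with Eq.~(\ref{Zmu}), we find
\begin{gather}
w=4+\frac{\omega+4-2c}{n}-\frac{2J}{n^2},\label{w}\\
\dot n^2=4(n+1-c)G(n),\qquad G(n)=-\beta J+3\beta n-3(c+1)n^2-n^3 .\label{ndot}
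\end{gather}

The function $G$ is concave for $n>0$, and
\begin{equation}
G(0)=-\beta J,\quad G(\beta/3)=8\beta^3/27,\quad G(\beta)=-4c\beta^2,\quad G(c-1)=4c(c-1).
\end{equation}
A positive $n$ cannot stay constant, because Eq.~(\ref{Zmu}) would then fix the shape.
For $1/2<h<1$, $n$ therefore oscillates between the two positive roots of $G$.
For $h<1/2$, it oscillates between $c-1$ and a root smaller than $\beta$.
In both cases, $n(t)$ is positive, has a period $T$, is even about its extrema, and is strictly monotonic between them.
The exponent $\gamma$ is then the largest real part of the Floquet exponents of Eq.~(\ref{xy}).

We now turn to $h=1/2$, where $c=1$, $J=0$, and $\dot n^2=4n^2(3-6n-n^2)$.
Apart from the collinear rotations, the solutions are time translates of
\begin{equation}
n(t)=\left[1+\frac2{\sqrt3}\cosh(2\sqrt3\,t)\right]^{-1},\qquad \int_{-\infty}^\infty n\,dt=\frac\pi6 .
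\end{equation}
Each of them describes a passage from one collinear configuration to another.
We must show that a passage does not turn the growing mode into a neutral or decaying one.

We put $x_2=\sqrt n\,f$ and use the identity $\sqrt n\,(d^2/dt^2)n^{-1/2}=3+n^2$.
Equation (\ref{xy}) becomes
\begin{equation}\label{sep}
\ddot x_1+\nu^2x_1=-2\omega\sqrt n\,f,\qquad
\ddot f-\gamma^2f=(n^2-4\omega n)f-2\omega\sqrt n\,x_1,
\end{equation}
where $0<\omega<1$ and $\gamma$ is given by Eq.~(\ref{rate}).
The norm of $(x_1,\dot x_1,f,\dot f)$ is equivalent to $|u|$ uniformly in time.
The solution that decays as $t\to-\infty$ has the form $f=e^{\gamma t}F(t)$ with $F(-\infty)=1$.
Eliminating $x_1$ with the retarded Green function, we obtain the Volterra equation
\begin{equation}\label{volterra}
\begin{split}
F(t)&=1+\int_{-\infty}^t\frac{1-e^{-2\gamma(t-s)}}{2\gamma}
\left[(n^2-4\omega n)F+4\omega^2\sqrt n\,I\right](s)\,ds,\\
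I(s)&=\int_0^\infty e^{-\gamma s'}\,\frac{\sin\nu s'}{\nu}\,(\sqrt nF)(s-s')\,ds' .
\end{split}
\end{equation}
We call $\tau(\omega)=F(+\infty)$ the transmission coefficient.
The solution keeps growing as $e^{\gamma t}$ after the passage whenever $\tau\ne0$.

We have $|\sin\nu s'|/\nu\le s'$, and $\int\sqrt{n(s)n(s-s')}\,ds\le\int n\,ds$ by the Schwarz inequality.
Gronwall's inequality applied to Eq.~(\ref{volterra}) thus gives
\begin{equation}
|\tau-1|\le e^{\mathcal N}-1,\qquad
\mathcal N=\frac1{2\gamma}\int_{-\infty}^\infty\left(|n^2-4\omega n|+\frac{4\omega^2}{\gamma^2}n\right)dt .
\end{equation}
For $\omega\le1/2$, we have $\gamma^2\ge7/4$ and $|n^2-4\omega n|\le2n$, so that
\begin{equation}
\mathcal N\le\frac{3\pi}{7\sqrt7}<0.51<\ln2 .
\end{equation}
Hence $\tau>0$ for $0<\omega\le1/2$.
The iteration of Eq.~(\ref{volterra}) converges locally uniformly for complex $\omega$ near the interval $(0,1)$, and $\tau$ is therefore analytic there.
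Its zeros, if there are any, are isolated and lie in $(1/2,1)$.
They are the exceptional values mentioned in Sec.~\ref{s:filament}.

We next consider $1/2<h<1$, where $1/2<c<1$ and $J>0$.
After the rescaling $\bm y\to\sqrt\omega\,\bm y$, the right-hand side of Eq.~(\ref{xy}) is $O(\sqrt\omega)$.
The evolution matrix over one period is then
\begin{equation}\label{avg}
1+\sqrt\omega\,T\begin{pmatrix}0&\langle N\rangle\\-\langle U_0\rangle&0\end{pmatrix}+O(\omega),
\end{equation}
where the brackets denote the average over a period and the subscript means $\omega=0$.
As in Lighthill's criterion for modulational instability~\cite{Lighthill}, stability is decided by a sign, here that of $\det\langle U_0\rangle=2\langle w_0\rangle-4$.
Differentiation of Eq.~(\ref{ndot}) gives
\begin{equation}
\frac14\frac d{dt}\frac{\dot n}n=\frac{J^2}{n^2}-\frac{J(2-c)}n-(c+2)n-n^2 .
\end{equation}
The left-hand side averages to zero.
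Combining this with Eq.~(\ref{w}), we obtain
\begin{equation}\label{det}
\det\langle U_0\rangle=-\frac4J\left\langle(c+2)n+n^2-J\right\rangle .
\end{equation}

Along the orbit, $G(n)\ge0$, so that $3n\ge J+3(c+1)n^2/\beta$.
In particular, $3n\ge J$.
Inserting this in the last term gives $3n\ge J+(1-c^2)n$, that is, $(c^2+2)n\ge J$.
Since $c<1$, it follows that $(c+2)n>J$ at all times, and the determinant (\ref{det}) is negative.
The matrix $\langle N\rangle\langle U_0\rangle$ thus has one positive eigenvalue and one negative eigenvalue $-\lambda$.
The matrix (\ref{avg}) has the eigenvalue $1+\sqrt{\lambda\omega}\,T+O(\omega)$, which proves (iii).
As $h\to1$, the roots of $G$ approach $\beta/3$ to leading order and $\langle w_0\rangle\to2/3$, which gives $\lambda\simeq4(1-h)/9$.
The long-wave instability therefore sets in at an arbitrarily small deviation from the triangular arrangement.

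Finally, we consider $h<1/2$, where $c>1$ and $J<0$.
The determinant (\ref{det}) is now positive, and the instability has a different origin.
From $c-1\le n<\beta$, we have $-J/n>c-1$.
Equation (\ref{w}) then gives, for every $\omega\ge0$,
\begin{equation}\label{signs}
nw>4c-2>0,\qquad
\frac{\partial w}{\partial(1/n)}=\omega+4-2c-\frac{4J}n>2c>0 .
\end{equation}
We place a minimum of $n$ at $t=0$ and the next maximum at $t=L=T/2$.
On $(0,L)$, all entries of $U$ are positive, $\dot n>0$, and $\dot w<0$.

Let $\Phi$ be the evolution matrix of Eq.~(\ref{xy}) from $0$ to $L$, and let $\Phi_{xx}$ and $\Phi_{yy}$ be its diagonal $2\times2$ blocks.
Because the coefficients are even about $L$, the evolution matrix over a period is $\mathcal M=\Sigma\Phi^{-1}\Sigma\Phi$, where $\Sigma$ reverses the sign of $\bm y$.
From $\mathcal M+1=\Sigma\Phi^{-1}(\Sigma\Phi+\Phi\Sigma)$, we find
\begin{equation}\label{factor}
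\det(\mathcal M+1)=16\det\Phi_{xx}\det\Phi_{yy}.
\end{equation}
Both determinants on the right-hand side equal 1 at $\omega=0$.
The first vanishes when there is a solution with $\bm y(0)=\bm x(L)=0$, and the second when there is a solution with $\tilde{\bm x}(0)=\tilde{\bm y}(L)=0$.
These problems are equivalent to
\begin{equation}\label{PF}
\bm x(t)=\omega\int_t^Lds\,N(s)\int_0^sds'\,(U\bm x)(s'),\qquad
\tilde{\bm x}(t)=\omega\int_0^tds\,N(s)\int_s^Lds'\,(U\tilde{\bm x})(s').
\end{equation}

The kernels of these two compact operators have positive entries in the interior.
By the Perron-Frobenius theorem for such operators~\cite{Krein}, the spectral radius of each is a simple eigenvalue with a positive eigenfunction.
Each radius is continuous and strictly increasing in $\omega$, and vanishes at $\omega=0$.
It is at least $\omega(\omega+2)T^2/\pi^2$, as is seen by keeping only the upper left entry of $U$.
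Each radius thus equals 1 at exactly one value of $\omega$.
These values, $\omega_x$ and $\omega_y$, are the first zeros of $\det\Phi_{xx}$ and $\det\Phi_{yy}$.

Both zeros are simple.
To see this, we fix the initial value of the solution in Eq.~(\ref{PF}), differentiate with respect to $\omega$, and use Eq.~(\ref{xy}) to obtain
\begin{equation}
\left(\bm y^T\partial_\omega\bm x-\bm x^T\partial_\omega\bm y\right)_{t=L}
=\int_0^L\bm x^T\partial_\omega(\omega U)\,\bm x\,dt>0 .
\end{equation}
At $\omega_x$, the left-hand side is $\bm y(L)^T(\partial_\omega\Phi_{xx})\bm x(0)$.
The vector $\bm x(0)$ spans the right null space of $\Phi_{xx}$, and $\bm y(L)$ spans the left null space because $\Phi$ is symplectic.
Hence $\partial_\omega\det\Phi_{xx}\ne0$.
The same argument applies to $\Phi_{yy}$.

The two zeros cannot coincide.
If they did, the two positive solutions of Eq.~(\ref{PF}) would solve the same Eq.~(\ref{xy}), and hence
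\begin{equation}\label{key}
\frac d{dt}\left(\bm y^TN\tilde{\bm y}+\omega\,\bm x^TU\tilde{\bm x}\right)
=\dot n\,y_2\tilde y_2+\omega\dot w\,x_2\tilde x_2 .
\end{equation}
The expression in parentheses vanishes at $t=0$ and $t=L$.
On $(0,L)$, however, $y_2<0<\tilde y_2$ and $x_2\tilde x_2>0$, so the right-hand side is strictly negative.
This is a contradiction.

It follows from Eq.~(\ref{factor}) that $\det(\mathcal M+1)<0$ on an interval just above $\omega_1=\min(\omega_x,\omega_y)$.
On this interval, $\mathcal M$ has a real eigenvalue below $-1$, which proves (iv).
The instability is a parametric resonance at half the frequency of $n(t)$, and its lower edge satisfies $\omega_1(\omega_1+2)\le(\pi/T)^2$.

\section{Long-time dynamics}
\label{s:long}

We now return to the actual rings and prove Eq.~(\ref{main}).
The errors in Eq.~(\ref{kmd}) act for an infinite time, so we first show that they cannot make the arrangement drift.
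Let $S$ be the compact set of points $b$ with $|b|=1$ and $|P|^2=h$.

After removal of the mean position, Eq.~(\ref{H0}) is a small analytic perturbation of the integrable Hamiltonian $-\ln|P|$, which has two degrees of freedom.
We apply the isoenergetic KAM theorem~\cite{Arnold}, following the approach of Ref.~\cite{Blackmore}.
The theorem states that an invariant torus survives, slightly deformed, on the same energy surface if its frequency ratio is Diophantine and has a nonzero derivative along that surface.

On a surface of fixed $|P|$, the unperturbed tori are labeled by $h'=|P|^2/|b|^6$.
They form two families with $1/2<h'<1$ and three with $0<h'<1/2$~\cite{Aref}.
In each family, the frequency ratio is, up to a factor $2\pi$, the angle through which the triangle rotates during one cycle of its shape.
This angle is analytic in $h'$.
It diverges as $h'\to1/2$, because the orbit then spends a diverging time near the rotating collinear configurations.
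It is therefore not constant, and the tori to which the theorem applies are dense in each family.

We choose such tori arbitrarily close to $S$ on every side.
They divide the three-dimensional energy surface, so the actual orbit is trapped between their continuations.
The value of $h'$ stays close to $h$, and energy conservation then keeps $|b|$ close to 1.
The distance of $b(t)$ from $S$ thus tends to zero in the limit (\ref{limit}), uniformly for all $t$.

Next, we collect two properties of the limiting linear equation over $S$, in which we include the neutral component $\sum_ju_j$.
They hold for every $\eta>0$, with a constant $C$ independent of the starting point in $S$.
\begin{enumerate}
\item[(A)] No solution grows by more than a factor $Ce^{(\gamma+\eta)t}$ in time $t$.
\item[(B)] Suppose that $\gamma>0$, and that $\tau(\omega)\ne0$ if $h=1/2$.
Then the space of perturbations has an invariant splitting $E^+(b)\oplus E^-(b)$, continuous on $S$.
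Vectors in $E^+$ grow at least by $C^{-1}e^{(\gamma-\eta)t}$, and vectors in $E^-$ at most by $Ce^{\gamma't}$, for some fixed $\gamma'<\gamma$.
\end{enumerate}
For $h=1$, only (A) is needed, and it follows from Eq.~(\ref{rigid}).
For the other values $h\ne1/2$, both properties follow from Floquet's theorem, with $E^+$ belonging to the multipliers of largest modulus.

For $h=1/2$, we work in the frame that rotates with the phase of $b_1$, which does not vanish on $S$.
Up to rotation, $S$ consists of three collinear configurations and six passages.
Along a passage, the coefficient matrix tends exponentially at both ends to that of a collinear rotation, which gives (A).
For $\omega<1$, the limiting matrices are diagonalizable, with eigenvalues $\pm\gamma$, $\pm i\nu$, and $\pm i\omega$.
By Levinson's theorem~\cite{Levinson}, there is at each end a basis of solutions asymptotic to the corresponding eigenmodes.

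Let $E^+$ be spanned by the solution that decays as $t\to-\infty$, and let $E^-$ be the five-dimensional space of solutions that are bounded as $t\to+\infty$.
Since $\tau\ne0$, these spaces are complementary, and $E^+$ tends to the unstable eigendirection at both ends.
By adding multiples of the decaying solution, we can bring the other five basis solutions at $t=-\infty$ into $E^-$ without changing their asymptotics.
Hence $E^-$ tends to the span of the other five eigenmodes at both ends.
The splitting therefore joins continuously onto that of the collinear rotations, and the same asymptotics give the bounds in (B).

The remaining step is the usual invariant-cone argument.
We fix $\eta$, smaller than $\gamma-\gamma'$ if (B) applies, and choose $T_0$ so large that over this time no vector grows by more than $e^{(\gamma+2\eta)T_0}$.
If (B) applies, we also require that vectors in $E^+$ grow at least by $e^{(\gamma-2\eta)T_0}$ and that vectors in $E^-$ grow by at most half the smallest factor in $E^+$.
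At each time $jT_0$, we select a point $b^{(j)}$ of $S$ nearest to the actual state.
By Gronwall's inequality, the limiting motion carries $b^{(j)}$ to within $o(1)$ of $b^{(j+1)}$.
The actual evolution matrix over this step also differs from the limiting one by $o(1)$.
Both estimates are uniform in $j$.

Multiplying the steps gives $\Gamma_m/\Omega\le\gamma+2\eta+o(1)$.
If $\gamma=0$, this suffices, because $\det M_m=1$ implies $\Gamma_m\ge0$.
If (B) applies, we decompose $u=u^++u^-$ with the splitting at $b^{(j)}$.
By continuity of the splitting, each step is block diagonal up to $o(1)$.
It therefore preserves the cone $|u^-|\le|u^+|$, in which it multiplies $|u^+|$ by at least $e^{(\gamma-2\eta)T_0}-o(1)$.
This gives $\Gamma_m/\Omega\ge\gamma-2\eta-o(1)$.
Since $\eta$ is arbitrarily small, Eq.~(\ref{main}) follows.
The argument does not depend on the order or timing of the passages, so it covers chaotic leapfrogging.

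These results account for the main observations of Ref.~\cite{Ikuta}.
There the modulation grew in bursts when the three cores lined up, and the middle ring was displaced opposite to the other two.
This is the behavior of the mode $(1,-2,1)$ of Eq.~(\ref{rigid}).
Equation (\ref{scales}) also gives the reported trends: the rate falls as $d$ increases, and the unstable wavelengths increase with $d$ and decrease with $\xi$.
For $R=20$, $\xi=1$, and $d=3$, $4$, and $6$, it gives $m_c\simeq11.0$, $7.4$, and $4.3$.
The dominant modes in the filament simulations of Ref.~\cite{Ikuta} were $m\simeq8$, $4$, and $2$ or $3$, respectively, all inside the band $m<m_c$.
This is only a consistency check, since $\ln(d/\xi)$ is not large for these parameters.
In particular, the limiting formula does not select the fastest mode at such values.

\section{Conclusions}
\label{s:conc}

We have classified the linear symmetry-breaking instability of three thin, closely spaced coaxial vortex rings in the vortex-filament model.
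Every arrangement other than the triangular one has a band of azimuthal modes that grow for all time at a rate of order $d^{-2}$.
The instability is of the long-wave type for $1/2<h<1$, and a parametric resonance occurs for $h<1/2$.
The rectilinear arrangement lies on the boundary between these regimes.
Its rate is given by Eq.~(\ref{rate}), and arises because the strain in a line of three cores exceeds the rotation of the bending displacement.
The classification also holds for three straight filaments in the model of Ref.~\cite{KMD}, for which Eq.~(\ref{kmd}) is the exact linearization.

The results are asymptotic in the limit (\ref{limit}) and concern modes with $m$ of order $m_c$.
For the triangular arrangement, they give $\Gamma_m=o(\Omega)$, which leaves room for the slower resonances seen in Refs.~\cite{Ruban,Ikuta}.
We have not treated the nonlinear stage or proved the corresponding statements for the GP equation.
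An experiment that prepares three coaxial rings would not need to align them precisely to see the instability, since any fixed departure from the equilateral shape produces it.

\end{document}
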